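# Vertex Connectivity of Geometric Graphs in Range-Searching Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of $n$ geometric objects can define a graph with $\Theta(n^2)$ edges. We show that the exact vertex connectivity of such a graph can be computed in roughly the time that range searching takes to count its edges. For every fixed $\varepsilon>0$, our randomized algorithm runs in $O(n^{4/3+\varepsilon})$ time for unit disks and for segments, $O(n^{3/2+\varepsilon})$ time for disks, and $O(n^{1+\varepsilon})$ time for axis-parallel boxes. It is truly subquadratic for every semi-algebraic class of directed or undirected graphs. To our knowledge, no truly subquadratic algorithm was known even for unit disks. For segments, a better exponent would give a better exponent for Hopcroft's problem.

## 1 Introduction

The *vertex connectivity* $\kappa$ of a graph is the least number of vertices whose deletion leaves a graph that is disconnected or has a single vertex. For digraphs, "disconnected" means "not strongly connected". In the disk graphs that model wireless networks, it is the number of node failures that can break the network. We write $n$ and $m$ for the numbers of vertices and edges.

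For graphs given by their edge lists, the $\tilde O(mn)$ bound of Henzinger, Rao and Gabow [HRG00] stood for two decades. Forster et al. [FNS+20] obtained $\tilde O(m\kappa^2)$. Li et al. [LNP+21] reduced the undirected problem to maximum flows of total size $\tilde O(m)$, which now take $m^{1+o(1)}$ time [BCK+23]. For digraphs, the best exact bound is $\min\{n^{2+o(1)},m^{1+o(1)}\kappa\}$ [LNP+21, CMT26], and a $(1+\varepsilon)$-approximation takes almost-linear time [Qua26, Mos26]. Very recently, Fleischmann et al. [FLSW26] computed exact directed *edge* cuts in almost-linear time.

In a geometric graph, even $O(m)$ time is quadratic in the input size. Subquadratic algorithms are known when the two vertices to be separated are given. Cabello and Mulzer [CM21] find a minimum $s$-$t$ vertex cut in a disk graph or a transmission graph in $\tilde O(n^{3/2})$ time. More generally, one can cover the edges by few complete bipartite graphs and run a flow algorithm on the compressed graph [FM95, CCCK24].

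These results do not extend directly to the global problem. Compression adds auxiliary nodes, which create small cuts that the original graph does not have. Sparse certificates [NI92] leave $\Theta(n\kappa)$ edges, and $\kappa$ can be linear in $n$. Indeed, in two-party communication the global problem is provably harder than its $s$-$t$ version [BJMY25]. The best worst-case bound that we know of for geometric graphs is $n^{2+o(1)}$, obtained by listing the edges.

### 1.1 Our Results

A class of digraphs is *semi-algebraic of dimension $d$* if each vertex is described by $O(1)$ real numbers, and the presence of an arc $(u,v)$ is determined by the signs of $O(1)$ fixed polynomials. Each polynomial may involve at most $d$ of the numbers of $u$ and at most $d$ of the numbers of $v$. Undirected graphs are symmetric digraphs. We work in the real RAM.

**Theorem 1.1 (Main).** *Fix $\varepsilon>0$ and a semi-algebraic class of dimension $d$. Given the descriptions of $n$ vertices, a Monte Carlo algorithm computes the vertex connectivity and a minimum vertex cut, with high probability, in $O(n^{2d/(d+1)+\varepsilon})$ time.*

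| Graphs | $d$ | Time |
|---|---|---|
| Axis-parallel boxes in fixed dimension; circle graphs | 1 | $O(n^{1+\varepsilon})$ |
| Unit disks; segments; triangles in the plane | 2 | $O(n^{4/3+\varepsilon})$ |
| Disks; transmission digraphs; unit balls in $\mathbb R^3$ | 3 | $O(n^{3/2+\varepsilon})$ |

For segments and triangles, each test compares two coordinates or compares a point with a line, which is why $d=2$. None of the bounds depends on $\kappa$.

Geometry enters through one property. Let $\Gamma(v)$ consist of $v$ and its out-neighbors, and add two symbols with $\Gamma(\top)=V$ and $\Gamma(\bot)=\emptyset$. A *biclique partition* of a relation is a partition of it into products $A_i\times B_i$, given by listing all the sets $A_i$ and $B_i$. We call $G=(V,E)$ *$\alpha$-compressible* if, for every list $\mathcal Q$ of pairs $(v,c)$ and every $B\subseteq V$, a biclique partition of
$$\{((v,c),w)\in\mathcal Q\times B:\ w\in\Gamma(v)\setminus\Gamma(c)\}$$
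can be computed in $O((|\mathcal Q|+|B|)^\alpha)$ expected time.

**Theorem 1.2.** *Fix $\alpha\in[1,2]$ and $\varepsilon>0$. If a digraph and its reverse are $\alpha$-compressible, then a minimum vertex cut can be found with high probability in $O(n^{\alpha+\varepsilon})$ time.*

Appendix A derives Theorem 1.1 from Theorem 1.2 by standard range searching.

Hopcroft's problem asks whether any of $n$ points lies on any of $n$ lines. The best known exponent for it is $4/3$ (see [CZ22]). Appendix B shows that this is a barrier for our problem too.

**Proposition 1.3.** *Hopcroft's problem with rational input reduces, with $O(n\log n)$ arithmetic operations, to the vertex connectivity of an intersection graph of $O(n)$ segments.*

### 1.2 Technical Overview

Let $(L,S,R)$ be a minimum cut with $|L|\le|R|$, and suppose we know $\ell\approx|L|$. Among $n/\ell$ random *terminals*, one is likely to lie in $L$, and a single matching computation from that terminal finds the cut. We can afford to run these computations only on subgraphs with about $n$ vertices in total.

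We view each vertex as occupying a *slot* in its neighborhood, so that the occupied slots form a matching. Then $L$ sees $\kappa$ slots besides its own, which we call its *exits*. Our measure of progress is the number $\Delta$ of exits that are occupied. If $\Delta$ is small, a divide-and-conquer over the terminals solves all their problems at once. We therefore reduce $\Delta$ by a polynomial factor in each of $O(1)$ stages. A stage splits the vertices into parts without splitting $L$, and then rematches each part separately.

In a stage, every terminal computes an approximate flow of about $\Delta$ short paths. We cut these paths at a small set of *hubs*, so that every other occupied slot lies on few paths. There are three cases.

**Case 1: Many paths end in $L$ (details in Section 5.3).** Sampling from the ends of the paths gives a much smaller set of terminals that still meets $L$. This can happen only $O(1)$ times.

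**Case 2: Most occupied exits are hubs (details in Section 4).** After the hubs are removed, $L$ has few exits. We grow a random forest that is unlikely to use any of them. Each of its roots in $L$ comes with a set whose exits nearly coincide with those of $L$. We group the roots by a sketch of these exits, and rematch each group so as to vacate them. This reduces $\Delta$.

**Case 3: Many occupied exits are not hubs (details in Section 5.4).** We reverse the paths of a small random fraction of the terminals. If one of them lies in $L$, then almost no arcs leave $L$ any more, while all of $L$ is well connected to that terminal. The random forest assigns all of $L$ to it, and we finish.

**Kernels (details in Section 3).** A small subproblem may be adjacent to most of the graph. We show that a logarithmic number of slots per vertex is enough to solve it exactly.

**Earlier ideas that we use.** Li et al. [LNP+21] sample terminals at rate $1/\ell$ and compare the nearly equal neighborhoods inside $L$ by linear sketches. Clustering by such neighborhoods appears in [BJMY25, JNSY25], and our Lemma 4.1 extends it from vertices to sets. The divide-and-conquer is a form of the shrink-wrapping of [Qua26] (see also [Mos26, LP20]), analyzed here by matroid sampling [Kar98]. The forest is grown by Borůvka-style merging. Its purpose resembles that of the random arborescences in [CLN+21, FLSW26], and random choices of paths were used for local cuts in [FNS+20].

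## 2 Preliminaries

Throughout, $G=(V,E)$ is $\alpha$-compressible and $n$ is sufficiently large. "Whp" means with probability $1-n^{-c}$ for any desired constant $c$. We fix a small constant $\gamma>0$ and put $K=\lceil n^\gamma\rceil$. Hidden constants may depend on $\gamma$.

For $Y\subseteq V$, let $\Gamma(Y)=\bigcup_{v\in Y}\Gamma(v)$ and
$$f(Y)=|\Gamma(Y)|-|Y|.$$
If $Y\neq\emptyset$ and $\Gamma(Y)\ne V$, then $\Gamma(Y)\setminus Y$ is a vertex cut, so $f(Y)\ge\kappa$. We call such a set $Y$ a *candidate*. Unless $G$ is complete, some candidate has value $\kappa$. For the analysis we fix such a candidate $L$, and we let $\ell$ be the power of two with $\ell/2<|L|\le\ell$.

**Matchings.** We use the bipartite graph that joins each vertex $v$ to the elements of $\Gamma(v)$, which we call *slots*. The *deficiency* of a vertex set $Q$ with respect to a slot set $B$ is the number of vertices left unmatched by a maximum matching from $Q$ into $B$. The following facts are classical [LP86].

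**Fact 2.1.**

1. *The deficiency equals $\max_{Y\subseteq Q}\,(|Y|-|\Gamma(Y)\cap B|)$. The unique minimal maximizer $U$, called the* deficient set*, consists of the vertices missed by some maximum matching. Every maximum matching matches all of $Q\setminus U$ to slots outside $\Gamma(U)$.*
2. *If $M$ matches all of $Q$ and $M_1$ matches a subset of $Q$, then $M\cup M_1$ contains a matching of all of $Q$ that uses every slot of $M_1$. It can be found in linear time.*

We also use that an integral maximum flow in a network with $s$ arcs and polynomially bounded integer capacities can be computed in $s^{1+o(1)}$ time [BCK+23].

**Instances.** An *instance* is a pair $(P,M)$, where $\Gamma(P)\ne V$ and $M$ is a matching of all of $P$ into slots. Its size is $|P|$. The slot $M(v)$ is *occupied* and has *owner* $v$. All other slots are *free*.

For $Y\subseteq P$, define the set of *exits* $N(Y)=\Gamma(Y)\setminus M(Y)$, so that $|N(Y)|=f(Y)$. For $Z\subseteq M(P)$, put
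$$\partial Y=N(Y)\cap M(P),\qquad g_Z(Y)=|\partial Y\setminus Z|,\qquad g(Y)=|\partial Y|,\qquad h(Y)=|\Gamma(Y)\setminus M(P)|.$$
Thus $f=g+h$ and $h$ is monotone. The functions $f$ and $g_Z$ are submodular, being coverage functions minus modular functions. In particular,
$$g_Z(Y\cap Y')\le g_Z(Y)+g_Z(Y').$$

For nonempty $X\subseteq P$ and $Q\subseteq P\setminus X$, Fact 2.1 shows that the deficiency of $Q$ with respect to $V\setminus\Gamma(X)$ is
$$f(X)-\min_{Y\subseteq Q}f(X\cup Y)\ \le\ f(X)-\kappa. \tag{1}$$

An instance is *$\Delta$-good* if $L\subseteq P$ and $g(L)\le\Delta$. A family of instances is $\Delta$-good if one of its members is.

## 3 Using Small Kernels

In this section we solve many matching problems at a cost that ignores the sizes of their neighborhoods.

Fix a set $B$ of slots, called the *universe*. A *request* consists of a vertex set $Q$, a *center* $c\in V\cup\{\bot\}$, and a list $E'$ of excluded slots. Its *allowed* slots are $B'=B\setminus(\Gamma(c)\cup E')$, and its size is $|Q|+|E'|$. It also has weights $a:B'\to[1,2]$ and $b:Q\to[0,2]$. These have a polynomially bounded common denominator, can be looked up in $\tilde O(1)$ time, and equal $1$ unless stated otherwise.

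**Lemma 3.1 (Kernel Lemma).** *Given requests of total size $s$ over a universe $B$, in $(s+|B|)^\alpha n^{o(1)}$ expected time we can compute the following for each request, whp:*

- *a maximum matching from $Q$ into $B'$;*
- *the minimal minimizer $Y\subseteq Q$ of $a(\Gamma(Y)\cap B')-b(Y)$;*
- *the list $\Gamma(Y)\cap B'$, which has at most $2|Q|$ elements.*

*Proof.* For each request we build a set $W\subseteq B'$ in $\lfloor\log_2n\rfloor+2$ rounds. Start with $A_0=Q$ and $W=\emptyset$. In round $j$, each vertex of $A_{j-1}$ makes four attempts to add to $W$ an allowed neighbor that is not yet in $W$. An attempt fails only if there is no such neighbor. Let $A_j$ consist of the vertices that succeed four times, and let $W_j$ be the set $W$ after round $j$. Every vertex outside $A_j$ has all its allowed neighbors in $W_j$. At the end, $|W|=O(|Q|\log n)$.

Take any $Y\subseteq Q$. Let $j\geq 0$ be least with $|Y\cap A_{j+1}|\ge|Y\cap A_j|/2$, which holds for some $j\le\lfloor\log_2 n\rfloor+1$. Put $Y'=Y\setminus A_j$. All allowed neighbors of $Y'$ lie in $W_j$. The set $Y$ has at least $4|Y\cap A_{j+1}|\ge2|Y\setminus Y'|$ further neighbors in $W_{j+1}\setminus W_j$. Hence
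$$a(\Gamma(Y')\cap B')-b(Y')\le a(\Gamma(Y)\cap W)-b(Y).$$
Restricting the slots to $W$ never increases the objective. So the restricted problem has the same minimum, and the same minimal minimizer $Y$. For this set we have $Y'=Y$, so its allowed neighbors all lie in $W$. With unit weights, the restriction also preserves the deficiency. The bound $2|Q|$ holds because the minimum is at most $0$.

To solve the restricted problem, compute a biclique partition between $Q$ and $W$. Give each biclique a node, with arcs of infinite capacity from its vertices and to its slots. Join a source to each $v$ with capacity $b(v)$, and each slot $w$ to a sink with capacity $a(w)$. A maximum flow gives the minimal minimizer. With unit weights, it gives the matching.

It remains to implement the rounds. First compute one biclique partition between $B$ and the pairs $(v,c)$ of all requests, and sort its slot lists. Then split each round into $O(\log n)$ passes.

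At the start of a pass, compute for each request a biclique partition between its pairs and $(E'\cup W)\cap B$. Subtracting counts in the two partitions tells us how many allowed neighbors of $v$ outside $W$ have index at most a given value. This takes $O(\log n)$ time per biclique that contains $(v,c)$. By binary search we can therefore sample such neighbors uniformly.

In the pass, the pending attempts take turns. Each draws $\Theta(\log n)$ samples and takes one that is still outside $W$, if it can. If it cannot, then whp at least half of the neighbors that were available to it at the start of the pass have since been taken. After $O(\log n)$ passes, every attempt has thus succeeded or has no neighbor left.

The time bound follows since $x\mapsto x^\alpha$ is superadditive. ∎

Our universes are either explicit sets, which we count in the size of a computation, or all of $V$. We process all instances in lockstep and merge their calls with universe $V$. The term $|V|$ is therefore paid once per step, and not once per instance.

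## 4 Using a Random Forest

The main lemma of this section handles the case in which most occupied exits of $L$ lie in a known set.

**Lemma 4.1 (Regrouping Lemma).** *There is an algorithm that takes an instance $(P,M)$, a set $Z\subseteq M(P)$ and a number $a\ge1$, and returns instances whose vertex sets partition $P$. If*
$$L\subseteq P,\qquad g_Z(L)\le a,\qquad |Z\cap M(L)|\le a,$$
*then the output is $O(a\log^5n)$-good with probability at least $3/4$. On a family of total size $\tilde O(n)$, the algorithm takes $n^{\alpha+o(1)}$ expected time.*

The key tool works on an *ownership digraph* $H$. Its nodes are some vertices of $G$ and some additional *sinks*. It comes with a slot set $B$ and an injective map $o$ from $B$ to the nodes, such that $s\in\Gamma(o(s))$ whenever $o(s)$ is a vertex. Each vertex $u$ has an arc to $o(s)$ for every $s\in B\cap\Gamma(u)$. Sinks have no outgoing arcs. We write $N_H(Y)$ for the set of out-neighbors of $Y$ outside $Y$.

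**Lemma 4.2 (Forest Lemma).** *Given an ownership digraph $H$ with $n'=O(n)$ nodes and a number $a\ge1$, there is $\theta=\Theta(a\log^2n)$, with $\theta\geq a$, for which the following holds. In $n'^{\,\alpha}n^{o(1)}$ expected time we can partition the nodes into classes, each with a root, so that:*

1. *Every sink is the root of its class. Whp, every class contains a set $Y$ that includes its root and has $|N_H(Y)|\le\theta$.*
2. *For any fixed node set $\Lambda$ with $|N_H(\Lambda)|\le a$, with probability at least $0.9$ every node of $\Lambda$ has its root in $\Lambda$.*

We prove Lemma 4.2 in Section 4.1. First we use it.

**Proof of Lemma 4.1.** Apply Lemma 4.2 to the ownership digraph on $P$ with $B=M(P)\setminus Z$ and $o=M^{-1}$. In this digraph, $|N_H(Y)|=g_Z(Y)$. Assume that both conclusions hold, with $\Lambda=L$.

*Signatures.* Let $F$ consist of $Z$ and the free slots. For each root $r$, let $X_r$ minimize
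$$\psi(X)=|\Gamma(X)\cap F|+2g_Z(X)=f(X)+g_Z(X)+|M(X)\cap Z|$$
over the subsets of its class that contain $r$. Up to an additive constant, this is a request with center $r$ and universe $V$. Slots of $F$ have weight $1$ and other slots have weight $2$. The weight $b(v)$ is $0$ if $M(v)\in Z$, and $2$ otherwise. We also obtain the list $\Gamma(X_r)\setminus\Gamma(r)$.

We claim that
$$|N(X_r)\,\triangle\,N(L)|\le19\theta\qquad\text{for every root }r\in L. \tag{2}$$
Write $X=X_r$, and let $Y$ be the set from Lemma 4.2(1). We have $g_Z(Y\cap L)\le2\theta$ and $|\Gamma(L)\cap F|\le\kappa+a$. Hence $\psi(X)\le\psi(Y\cap L)\le\kappa+5\theta$. Since $f(X)\geq\kappa$, it follows that
$$f(X)\le\kappa+5\theta\qquad\text{and}\qquad g_Z(X)+|M(X)\cap Z|\le5\theta.$$
The set $N(X\cap L)$ has at least $\kappa$ slots. At most $g_Z(X)+a$ of them lie outside $F$, and at most $|M(X)\cap Z|+a$ lie in $Z\cap M(X\cup L)$. All the others belong to both $N(X)$ and $N(L)$. So $|N(X)\cap N(L)|\ge\kappa-7\theta$, and (2) follows.

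*Grouping.* As in [AMS99], give each slot a random vector in $\{\pm1\}^k$, where $k=\Theta(\log n)$. Let $\xi(Y)$ be the sum of these vectors over $N(Y)$. One biclique partition between the roots and $V$ gives the sums over all the sets $\Gamma(r)$. The explicit lists then give every $\xi(X_r)$.

By (2) and Hoeffding's inequality, whp every root $r\in L$ has $\|\xi(X_r)-\xi(L)\|_\infty\le\beta$, where $\beta=\Theta(\sqrt{\theta\log n})$. Group the roots by the cell that contains $\xi(X_r)$ in a randomly shifted grid of side $20k\beta$. With probability at least $0.9$, the cube of radius $\beta$ around $\xi(L)$ lies in a single cell.

Conversely, suppose that $|N(X_r)\triangle N(L)|=x$. By the Paley–Zygmund inequality, each coordinate of $\xi(X_r)-\xi(L)$ has absolute value at least $\sqrt x/2$ with probability at least $3/16$. Hence, whp, every root in the cell of $\xi(L)$ has $x\le\theta'$, where $\theta'=O(k^2\beta^2)=O(a\log^5n)$.

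*Rematching.* For each group, let $P'$ be the union of its classes, and let $X=X_r$ for one of its roots $r$. Compute a maximum matching from $P'\setminus X$ into $V\setminus\Gamma(X)$, by a request with center $r$. Extend it to all of $P'\setminus X$ using $M$ and Fact 2.1(2), and keep $M$ on $X$. Call the result $M'$, and output $(P',M')$.

By (1), $M'$ uses at most $f(X)-\kappa$ slots of $\Gamma(X)\setminus M(X)$. For the group in the cell of $\xi(L)$, we have $L\subseteq P'$ and $f(X)-\kappa\le\theta'$. Also, $\Gamma(X)\setminus M(X)$ contains at least $\kappa-\theta'$ slots of $\Gamma(L)$. So at least $\kappa-2\theta'$ slots of $\Gamma(L)$ are free under $M'$, and the new instance is $2\theta'$-good. ∎

### 4.1 Proof of Lemma 4.2 (Forest Lemma)

Let $\theta$ be an even integer, and put $q=c(\log n)/\theta$ for a large constant $c$. Initially every node is the root of its own class. The classes of sinks are inactive, and all others are active. In each of $O(\log n)$ rounds, every active class $C$, with root $r$, tries to choose a path from $r$ whose last node is its only node outside $C$.

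1. Select every node independently with probability $q$. If $r$ has a selected out-neighbor outside $C$, choose the arc to it.
2. Otherwise, look for $\theta/2$ such paths that share only $r$ and do not end at out-neighbors of $r$. If they are found, give all nodes fresh uniform priorities in $[0,1]$, shared by all classes. Choose the path whose last node has the least priority.
3. If they are not found, $C$ becomes inactive for good.

Each class with a chosen path then tosses a coin. If it gets heads and the class at the end of its path does not, then it joins that class and adopts its root. An active class joins another or becomes inactive with probability at least $1/4$ per round. So whp all classes end up inactive.

Step 1 is a request with vertex set $\{r\}$. Its universe consists of the slots of the selected nodes, and it excludes the slots of $C$.

For Step 2, let $Q$ consist of the vertices of $C\setminus\{r\}$ that own a slot. Compute a maximum matching from $Q$ into $B\setminus\Gamma(r)$, and let $z$ be its deficiency. Let $r$ have $t$ out-neighbors in $Q$ and $t'$ outside $C$. From each of the first $t$, repeatedly move to the owner of the current vertex's matched slot. These walks are disjoint paths, and at least $t-z$ of them leave $C$. Moreover, the deficient set $U$ satisfies
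$$|N_H(U\cup\{r\})|=t'+t-z.$$
A class that reaches Step 2 has $t'<\theta/2$ whp. If it then finds fewer than $\theta/2$ paths, we get $|N_H(U\cup\{r\})|\le\theta$. This proves (1). The requests of a round have total size $O(n')$, which gives the running time.

For (2), the property is preserved by a round unless some chosen path contains a node of $N_H(\Lambda)$. Fix such a node. It is selected in Step 1 with probability $q$. It is an inner node of at most one of the paths found in Step 2, and that path is chosen with probability $2/\theta$. Whp, every path chosen in Step 2 ends at a node of priority at most $q$, and our node has such a priority with probability $q$. The total failure probability is thus $O(a\log^2n/\theta)+o(1)$. This is at most $0.1$ for a suitable $\theta$. ∎

## 5 Using Local Flows

In this section we prove that one stage either finds the cut or reduces $\Delta$.

**Lemma 5.1 (Stage Lemma).** *There is an algorithm that takes $\ell$, a number $\Delta\in[1,\ell K]$, and a family of instances of total size $\tilde O(n)$. In $K^{12}n^{\alpha+o(1)}$ expected time it returns a list of candidates with their values, and a new family whose total size is larger by at most a constant factor. If the input is $\Delta$-good, then with probability $\Omega(1)$ one of the following holds:*

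- *some listed candidate has value $\kappa$; or*
- *$\Delta>K^3$ and the new family is $(\Delta/\sqrt K)$-good.*

All instances are treated alike. We describe the algorithm for one instance $(P,M)$, and analyze it assuming that this instance is $\Delta$-good. The parameters are as follows.

- If $\Delta\le K^3$, put $\mu=1/(2K^3)$ and $p=1/(2\ell)$.
- If $\Delta>K^3$, put $\mu=1/K^2$, $\delta=\mu\Delta$ and $p=\delta/\ell$.

**Organization of this section.** Section 5.1 enlarges each terminal to a set with few occupied exits. Section 5.2 computes matchings for all terminals together. Section 5.3 extracts paths and hubs and treats Case 1, and Section 5.4 treats Case 3. We prove Lemma 5.1 in Section 5.5.

### 5.1 Seeds

Apply Lemma 4.2 to $P$, with $B=M(P)$, $o=M^{-1}$ and $a=\Delta$. Throughout the stage, we assume that its conclusions hold for $\Lambda=L$. For each root $r$, let the *seed* $X_r$ minimize $f+\mu g$ over the subsets of its class that contain $r$. This is a request with center $r$ and weights in $\{1,1+\mu\}$. The seeds are disjoint, and $X_r$ can meet $L$ only if $r\in L$. Put $\Delta_1=4\theta/\mu=\tilde O(\Delta/\mu)$.

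**Proposition 5.2.** *Every root $r\in L$ satisfies $g(X_r)\le\Delta_1$ and $f(L\cup X_r)\le\kappa+\mu\Delta$.*

*Proof.* Let $Y$ be the set from Lemma 4.2(1). Then $g(Y\cap L)\le2\theta$ and $h(Y\cap L)\le\kappa$. Comparing $X_r$ with $Y\cap L$ gives
$$\kappa+\mu g(X_r)\le\kappa+2\theta+2\mu\theta,$$
which proves the first claim. The function $\varphi=f+\mu g$ is submodular, and $\varphi(X_r)\le\varphi(X_r\cap L)$. Hence $\varphi(X_r\cup L)\le\varphi(L)\le\kappa+\mu\Delta$. ∎

To *normalize* a vertex set, replace each vertex by its root, and discard the roots with $g(X_r)>\Delta_1$. A set that meets $L$ still meets $L$ afterwards. A set of *terminals* will always mean a normalized set.

A biclique partition between the roots and $M(P)$, together with the lists $\Gamma(X_r)\setminus\Gamma(r)$, gives every value $g(X_r)$. It also lets us list $\partial X_r$ for a terminal $r$ in $\tilde O(|X_r|+\Delta_1)$ time.

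### 5.2 Matchings for All Terminals

Let $T$ be a set of terminals, and let $D$ contain each vertex of $P$ independently with probability $p$.

**Lemma 5.3.** *For every $r\in T$ we can compute a maximum matching $M_r$ from $P\setminus(D\cup X_r)$ into $V\setminus\Gamma(X_r)$, together with its deficient set. The matchings are stored so that $M_r(v)$ can be evaluated in $\tilde O(1)$ time. We use $O(\log n)$ rounds of requests. These requests and their explicit universes have expected total size $\tilde O(|P|+|T|\Delta_1/p)$.*

*Proof.* Split $T$ along a balanced binary tree. For a node $T'\subseteq T$, put
$$X(T')=\bigcup_{r\in T'}X_r,\qquad B(T')=M(P)\setminus\Gamma(X(T')).$$
Let $U(T')$ be the deficient set of $P\setminus D$ with respect to $B(T')$.

A maximum matching for $T'$ matches the vertices outside $U(T')$ to slots outside $\Gamma(U(T'))$. These slots remain allowed at every descendant of $T'$. So the deficient set of a child lies in $U(T')$, and a maximum matching for the child is obtained by rematching $U(T')$ alone. The universe needed for this has at most $|U(T')|+|X(T')|+|T'|\Delta_1$ slots.

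At a leaf $\{r\}$, we rematch $U(\{r\})\setminus X_r$ once more, now into all of $V\setminus\Gamma(X_r)$. This is a request with center $r$. The only new slots are free ones, so the same argument shows that the combined matching is maximum. To evaluate $M_r(v)$, walk down towards the leaf until $v$ is no longer in the deficient set.

It remains to bound $|U(T')|$. Consider the transversal matroid on $P_1=P\setminus X(T')$ defined by the slots $B(T')$. Its nullity is at most $|T'|\Delta_1$, as the matching $M$ shows. Call $v\in P_1$ *spanned* if it lies in the span of $P_1\setminus(D\cup\{v\})$. This event is independent of whether $v\in D$.

By Fact 2.1, $U(T')\cap P_1$ is the set of spanned vertices outside $D$. At most $|T'|\Delta_1$ spanned vertices lie in $D$, because adding each of them to $P_1\setminus D$ raises the nullity by one. Therefore
$$\mathbb E\,|U(T')|\le|X(T')|+|T'|\Delta_1/p.$$
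Summing over the nodes of each level proves the lemma. ∎

### 5.3 Paths and Hubs

In this subsection and the next, $\Delta>K^3$.

For each terminal $r$ and each slot of $\partial X_r$, define a *full path* of slots that starts at this slot. If the current slot is occupied and $M_r$ matches its owner $u$, the next slot is $M_r(u)$. Otherwise the path ends. The full paths of $r$ are pairwise disjoint, and they meet $\Gamma(X_r)$ only in their first slots. By (1), at most $f(X_r)-\kappa$ of them end at an unmatched vertex outside $D$. Hence
$$\text{at least }\kappa-h(X_r)\text{ full paths of }r\text{ end at a free slot or in }M(D). \tag{3}$$

The algorithm traces only the first $\lceil\ell/\delta\rceil$ slots of each full path. This gives at most $|T|\Delta_1$ paths, of total length $O(|T|\Delta_1/p)$.

**Lemma 5.4 (Marking Lemma).** *Given paths and an integer $\tau\ge2$, in near-linear time we can mark some occupied slots, and end each path at its first marked slot, so that:*

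- *each unmarked occupied slot lies on fewer than $\tau$ paths;*
- *each new mark is charged to more than $\tau/2$ paths that contained it;*
- *each path is charged $O(\log n)$ times.*

*Some slots may be marked at the outset, provided that they occur only at the ends of paths.*

*Proof.* We proceed in rounds. An unmarked occupied slot is *crowded* if it lies on at least $\tau$ paths. If a path has $x$ crowded slots, its *front* consists of the first $\lceil3x/4\rceil$ of them. Scan the crowded slots. If one of them lies in the fronts of more than $\tau/2$ paths not yet charged in this round, mark it and charge those paths. At the end of the round, shorten all paths.

Let $\Phi$ be the sum of $x$ over all paths at the start of the round. There are at most $\Phi/\tau$ crowded slots, and each lies in at most $\tau/2$ fronts of uncharged paths. So the uncharged paths contribute at most $2\Phi/3$ to $\Phi$. Each charged path loses at least a quarter of its crowded slots, and no slot becomes crowded. Thus $\Phi$ drops by at least $\Phi/12$, and $O(\log n)$ rounds suffice. ∎

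Apply Lemma 5.4 with $\tau=K^6$, and call the marked slots $Z$ *hubs*. Then
$$|Z|=\tilde O(|T|\Delta_1/K^6)=\tilde O(|T|\delta/K^2).$$
From now on, "path" means a shortened path. We say that *Case 1* holds if at least one of the following is true:

- **(a)** $|Z\cap M(L)|>\delta$;
- **(b)** more than $K^4\Delta$ paths have one of their last two slots in $M(L)$;
- **(c)** $|T\cap L|>K^2$.

**Proposition 5.5.** *We can sample a set of terminals $T^+$ with $|T^+|\le|T|/K$ such that, in Case 1, $T^+$ meets $L$ with probability at least $0.6$.*

*Proof.* Take the owner of each hub with probability $1/\delta$. With probability $1/(K^4\Delta)$, take from each path the owners of its last two slots, where these exist. Take each terminal with probability $1/K^2$. In Case 1, the sample meets $L$ with probability at least $1-1/e$.

Its expected size is $\tilde O(|T|/K^2)$, so it exceeds $|T|/K$ with probability $o(1)$. If it does, return the empty set. Otherwise normalize it. ∎

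### 5.4 Exits That Are Not Hubs

**Lemma 5.6.** *Suppose that $T$ meets $L$, that $|D\cap L|\le10\delta$, that Case 1 does not hold, and that $g_Z(L)>K\delta$. Then the algorithm below lists a candidate of value $\kappa$ with probability at least $3/4$.*

**Algorithm.** Give each terminal one of $K^8$ colors uniformly at random. For each color, do the following with the terminals of that color and their paths.

1. Apply Lemma 5.4 with $\tau=2$ and with $Z$ already marked. Let $Z'$ be the set of new marks. Call a slot *closed* if it is free or lies in $Z\cup Z'$, and *open* otherwise. Each open slot now lies on at most one path.
2. Reassign the open slots. The first slot of a path of $r$ goes to a new sink labeled $r$. A later slot goes to the owner, under $M$, of its predecessor on the path. A slot on no path keeps its owner. Finally, any slot thus assigned to a vertex of a seed $X_r$ of this color goes instead to a new sink labeled $r$.

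   Each vertex receives at most one slot. We obtain an ownership digraph $H$ on the sinks and the vertices of $P$ outside these seeds.
3. Apply Lemma 4.2 to $H$ with $a=c\,\delta\log n$, for a large constant $c$.
4. For each terminal $r$, let $Q_r$ be the set of vertices whose root is a sink labeled $r$. List a set that minimizes $f$ among the sets between $X_r$ and $X_r\cup Q_r$. This is a request with center $r$.

*Proof.* Fix $r\in T\cap L$, write $X=X_r$ and $L_0=L\setminus X$, and consider the color of $r$. Call the paths of the other terminals of this color *foreign*. Since (c) fails, with probability $1-o(1)$ none of these terminals lies in $L$. Their seeds then miss $L$, so all vertices of $L_0$ are nodes of $H$.

We show that few arcs of $H$ leave $L_0$, apart from those into sinks labeled $r$. We then show that every nonempty subset of $L_0$ has many out-neighbors.

*Foreign paths.* A *run* of a path is a maximal stretch of slots in $M(L)$. Before Step 1, define the *cost* of a path as its number of slots in $\partial L\setminus Z$, plus one if one of its last two slots lies in $M(L)$. A run either ends its path or is followed by an exit of $L$. If that exit is free or a hub, it is the last slot. So a path has at most as many runs as its cost.

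Since (b) fails, the total cost of all paths is at most $K^6\Delta+K^4\Delta$. The foreign paths therefore have expected total cost at most $2\delta$. With probability at least $0.9$, their total cost is at most $20\delta$, and we assume this.

A mark in $Z'\cap\Gamma(L)$ is charged to at least two paths that contained it. One of them is foreign, and it has positive cost. Hence
$$|Z'\cap\Gamma(L)|=O(\delta\log n). \tag{4}$$

*The full paths of $r$.* By Proposition 5.2, $|N(L\cup X)|\le\kappa+\delta$. This set contains the $h(X)$ free slots of $\Gamma(X)$, which lie on no path of $r$. On a full path of $r$, every maximal stretch outside $M(L)$ begins with a slot of $N(L\cup X)$. So there are at most $\kappa+\delta-h(X)$ such stretches. By (3), at least $\kappa-h(X)-10\delta$ full paths end outside $M(L)$.

Call the first slot of a full path outside $M(L)$ its *gate*. Call a slot of $M(L)$ a *re-entry* if its predecessor on a full path of $r$ is outside $M(L)$. The two counts above give:

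- **(i)** at most $11\delta$ occupied slots of $N(L\cup X)$ are not gates;
- **(ii)** there are at most $11\delta$ re-entries.

For (ii), note that each re-entry follows an outside stretch that does not end its path.

A gate is *lost* if its path was shortened before reaching it. The shortened path then lies in $M(L)$. Either it has $\lceil\ell/\delta\rceil$ slots, which by disjointness holds for at most $\delta$ paths, or it ends at a mark. Since (a) fails, (4) gives:

- **(iii)** there are $O(\delta\log n)$ lost gates.

*Few arcs leave.* Let $\Lambda$ consist of $L_0$ and the sinks labeled $r$. The nodes of $N_H(\Lambda)$ correspond to the open slots $s\in\Gamma(L_0)$ that are assigned outside $\Lambda$. If $s$ lies on a path and its predecessor is in $M(L)$, then $s$ is assigned to a node of $\Lambda$. The same is true if $s$ is the first slot of a path of $r$. This leaves three possibilities.

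- *The slot $s$ is on a foreign path.* Then it lies in $\partial L\setminus Z$ or begins a run. There are at most $40\delta$ such slots.
- *The slot $s$ is on a path of $r$.* Then it is a re-entry, or it lies in $N(L\cup X)$ and is not a gate.
- *The slot $s$ is on no path.* Then its owner is outside $L\cup X$, so $s\in N(L\cup X)$. It is either not a gate or a lost gate.

By (i)–(iii), $|N_H(\Lambda)|=O(\delta\log n)$. This is at most $a$ if $c$ is large enough.

*Subsets have many out-neighbors.* The number of closed slots in $\Gamma(L)$ is at most
$$(\kappa-g_Z(L))+|Z\cap M(L)|+|Z'\cap\Gamma(L)|\le\kappa-K\delta+O(\delta\log n).$$
A nonempty set $Y\subseteq L_0$ has $|\Gamma(Y)|\ge|Y|+\kappa$, and at most $|Y|$ slots are assigned to its vertices. Therefore
$$|N_H(Y)|\ge K\delta-O(\delta\log n). \tag{5}$$

*Conclusion.* With probability at least $0.9-o(1)$, both conclusions of Lemma 4.2 hold in Step 3. In particular, all roots of vertices of $L_0$ lie in $\Lambda$. Suppose that some root lies in $L_0$. Its class contains no sink, so the set $Y$ of Lemma 4.2(1) satisfies
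$$|N_H(Y\cap L_0)|\le|N_H(Y)|+|N_H(\Lambda)|=O(\delta\log^3n).$$
This contradicts (5). Hence $L_0\subseteq Q_r$.

Step 4 thus lists a candidate of value at most $f(L\cup X)$. To obtain the exact value, Step 4 also lists a minimizer of $f$ among the subsets of $X_r\cup Q_r$ that contain $r$, by one more request with center $r$. The set $L$ is among these subsets, so this candidate has value $\kappa$. ∎

### 5.5 Proof of Lemma 5.1 (Stage Lemma)

Compute the seeds. Sample each vertex of $P$ with probability $1/\ell$, and normalize the sample to obtain $T$. With constant probability, the assumption of Section 5.1 holds and $T$ contains some $r\in L$.

**Suppose that $\Delta\le K^3$.** Sample $D$ and apply Lemma 5.3. For each terminal, list the union of its seed and its deficient set. Proposition 5.2 and integrality give $f(L\cup X_r)=\kappa$. With probability at least $1/2$, the set $D$ misses $L$. Then (1) shows that the candidate listed for $r$ has value $\kappa$.

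**Suppose that $\Delta>K^3$.** Repeat the following $\lceil1/\gamma\rceil+1$ times.

1. Sample a fresh set $D$, and compute the matchings, the paths and the hubs $Z$.
2. Apply Lemma 4.1 with $Z$ and $a=K\delta$, and add its output to the new family.
3. Run the algorithm of Section 5.4.
4. Replace $T$ by the set $T^+$ of Proposition 5.5.

Consider an iteration that starts with $T\cap L\neq\emptyset$. By Markov's inequality, $|D\cap L|\le10\delta$ with probability at least $0.9$. Given this, one of three cases applies.

- In Case 1, the next set of terminals meets $L$ with probability at least $0.6$.
- If Case 1 fails and $g_Z(L)\le K\delta$, then Lemma 4.1 applies. With probability at least $3/4$, it returns an $O((\Delta/K)\log^5n)$-good instance, which is $(\Delta/\sqrt K)$-good.
- Otherwise, Lemma 5.6 applies, and a candidate of value $\kappa$ is listed with probability at least $3/4$.

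Each iteration divides $|T|$ by at least $K$, so the terminals cannot meet $L$ after every iteration. With constant probability, one of the last two outcomes therefore occurs. The new family consists of $O(1)$ partitions of each old vertex set, which proves the size bound.

**Running time.** Initially $\mathbb E|T|\le|P|/\ell$, and $|T|$ never grows. The expectation of $|T|\Delta_1/p$ is thus $\tilde O(K^6|P|)$ when $\Delta\le K^3$, and $\tilde O(K^4|P|)$ otherwise. We abandon the stage if the total size in any of the $O(1)$ applications of Lemma 5.3, summed over all instances, exceeds $\log n$ times the bound on its expectation. This happens with probability $o(1)$.

By Lemma 3.1, these applications then cost $(K^6n)^\alpha n^{o(1)}\le K^{12}n^{\alpha+o(1)}$. Tracing and marking the paths costs no more. The algorithm of Section 5.4 costs $n^{\alpha+o(1)}$ for each of its $K^8$ colors, and the remaining steps cost $n^{\alpha+o(1)}$. The value of each candidate follows from $|\Gamma(r)|$ and the lists returned by Lemma 3.1. ∎

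## 6 Putting the Stages Together

We now prove Theorem 1.2. If $G$ is complete, then $\kappa=n-1$. Otherwise, there is a partition $(L,S,R)$ with $L,R\ne\emptyset$ and $|S|=\kappa$, and with no arc from $L$ to $R$. Then $f(L)=\kappa$. By running the algorithm on both $G$ and its reverse, we may assume that $|L|\le|R|$. We try all $O(\log n)$ values of $\ell$.

**The first family.** For a vertex $w$, put $P_w=\{v:w\notin\Gamma(v)\}$, so that $\Gamma(P_w)\neq V$. A biclique partition for the pairs $(\top,w)$ in the reverse graph gives the sizes of all these sets. It also lets us list any of them in time proportional to its size.

Choose each nonempty $P_w$ with probability $1/|P_w|$, and equip it with the identity matching. The expected total size is at most $n$. We abandon the trial if it exceeds $n\log n$.

Let $w\in R$. Then $L\subseteq P_w$. The in-neighbors of $w$ form a vertex cut, so $|P_w|\le n-1-\kappa<2|R|$. Hence, with probability at least $1-e^{-1/2}$, some chosen instance contains $L$.

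Apply Lemma 4.1 to every chosen instance, with $Z=M(P)$ and $a=\ell$. Its hypotheses hold for an instance that contains $L$, since $g_Z(L)=0$ and $|L|\le\ell$. With constant probability, the resulting family is $\ell K$-good.

**The stages.** Start with $\Delta=\ell K$. Apply Lemma 5.1 repeatedly, dividing $\Delta$ by $\sqrt K$ each time, and stop after the first stage with $\Delta\le K^3$. There are $O(1/\gamma)$ stages, so all families have total size $\tilde O(n)$. With constant probability, some stage lists a candidate of value $\kappa$.

Repeat the whole trial $O(\log n)$ times, cutting off any trial that runs for more than $\log n$ times the bound on its expected time. Take the best candidate $Y$ over all trials, and return the cut $\Gamma(Y)\setminus Y$. It is a minimum cut whp. The time is $K^{12}n^{\alpha+o(1)}$, which is $O(n^{\alpha+\varepsilon})$ for $\gamma=\varepsilon/13$. ∎

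## References

- **[AMS99]** N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. *JCSS*, 1999.
- **[BCK+23]** J. van den Brand, L. Chen, R. Kyng, Y. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
- **[BJMY25]** J. Blikstad, Y. Jiang, S. Mukhopadhyay, S. Yingchareonthawornchai. Global vs. s-t vertex connectivity beyond sequential: almost-perfect reductions and near-optimal separations. STOC 2025.
- **[BPR06]** S. Basu, R. Pollack, M.-F. Roy. *Algorithms in Real Algebraic Geometry.* Springer, 2006.
- **[CCCK24]** S. Cabello, S.-W. Cheng, O. Cheong, C. Knauer. Geometric matching and bottleneck problems. SoCG 2024.
- **[CLN+21]** R. Cen, J. Li, D. Nanongkai, D. Panigrahi, K. Quanrud, T. Saranurak. Minimum cuts in directed graphs via partial sparsification. FOCS 2021.
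- **[CM21]** S. Cabello, W. Mulzer. Minimum cuts in geometric intersection graphs. *Computational Geometry*, 2021. arXiv:2005.00858.
- **[CMT26]** J. Chuzhoy, R. Mosenzon, O. Trabelsi. Faster algorithms for global minimum vertex-cut in directed graphs. arXiv:2512.24355.
- **[CZ22]** T. Chan, D. W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. SODA 2022.
- **[FLSW26]** H. Fleischmann, J. Li, T. Saranurak, B. Wang. Directed global minimum cut in almost-linear time. arXiv:2610.10898.
- **[FM95]** T. Feder, R. Motwani. Clique partitions, graph compression and speeding-up algorithms. *JCSS*, 1995.
- **[FNS+20]** S. Forster, D. Nanongkai, T. Saranurak, L. Yang, S. Yingchareonthawornchai. Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms. SODA 2020.
- **[HRG00]** M. Henzinger, S. Rao, H. Gabow. Computing vertex connectivity: new bounds from old techniques. *J. Algorithms*, 2000.
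- **[JNSY25]** Y. Jiang, C. Nalam, T. Saranurak, S. Yingchareonthawornchai. Deterministic vertex connectivity via common-neighborhood clustering and pseudorandomness. STOC 2025.
- **[Kar98]** D. Karger. Random sampling and greedy sparsification for matroid optimization problems. *Math. Programming*, 1998.
- **[LNP+21]** J. Li, D. Nanongkai, D. Panigrahi, T. Saranurak, S. Yingchareonthawornchai. Vertex connectivity in poly-logarithmic max-flows. STOC 2021.
- **[LP86]** L. Lovász, M. Plummer. *Matching Theory.* North-Holland, 1986.
- **[LP20]** J. Li, D. Panigrahi. Deterministic min-cut in poly-logarithmic max-flows. FOCS 2020.
- **[Mos26]** R. Mosenzon. Almost-optimal approximation algorithms for global minimum cut in directed graphs. 2026.
- **[MP15]** J. Matoušek, Z. Patáková. Multilevel polynomial partitions and simplified range searching. *Discrete Comput. Geom.*, 2015. arXiv:1406.3058.
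- **[NI92]** H. Nagamochi, T. Ibaraki. A linear-time algorithm for finding a sparse k-connected spanning subgraph of a k-connected graph. *Algorithmica*, 1992.
- **[Qua26]** K. Quanrud. Approximating directed connectivity in almost-linear time. 2026.

## A Proof of Theorem 1.1

We show that a semi-algebraic class of dimension $d$ is $(2d/(d+1)+\varepsilon)$-compressible for every $\varepsilon>0$. The reversed class has the same dimension, so Theorem 1.2 then applies. The argument is the usual multi-level construction of range searching, based on the following result.

**Theorem A.1** ([MP15], Theorem 1.1 and its algorithmic version). *For $d\ge2$ there is a constant $c_0$ with the following property. Given $x$ points in $\mathbb R^d$ and $t>1$, in $O(xt^{c_0})$ expected time one can compute numbers $t_1,\dots,t_d\in[t,t^{c_0}]$ and a partition of the points. The partition consists of at most $t^{c_0}$ exceptional points and $O(t^{c_0})$ parts $P_{ij}$, where $|P_{ij}|\le x/t_i$. Each part lies in a set $S_{ij}$ defined by $O(t^{c_0})$ polynomial inequalities of degree $O(t^{c_0})$. For each $i$, any semi-algebraic set of constant complexity crosses $O(t_i^{1-1/d})$ of the sets $S_{ij}$.*

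Here a set *crosses* another if it meets it without containing it. For $d=1$, the same statement follows by sorting, at the cost of a logarithmic factor. Whether a polynomial of constant degree has constant sign on $S_{ij}$ can be decided in $t^{O(1)}$ time [BPR06].

A *test* between two lists is a fixed polynomial in at most $d$ coordinates of an item from each list. Put $\beta=d/(d+1)$.

**Lemma A.2.** *Given $j=O(1)$ tests and two lists of length at most $m$, we can partition the product of the lists into bicliques on which all tests have constant sign, in $O(m^{2\beta+\varepsilon})$ expected time.*

*Proof.* We use induction on $j$, the case $j=0$ being trivial. Put $t=m^\eta$ for a small constant $\eta>0$. We recurse on the last test. Each subproblem has bounds $x\ge y$ on the lengths of its two lists, with $x/y\le t^{O(1)}$. If $y\le t^{c_0}$, we use brute force.

Otherwise, view the list with bound $x$ as a multiset of points in $\mathbb R^d$, and the items of the other list as queries. Divide the distinct points into $O(\log m)$ classes in which the multiplicities agree within a factor of two. Apply Theorem A.1 to each class, treating exceptional points as parts on which every query has constant sign.

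For each class and each $i$, merge the parts $P_{ij}$ into $O(t_i)$ groups of at most $O(x/t_i)$ items. Each query fails to have constant sign on some $S_{ij}$ of a group for only $O(t_i^{1-1/d})$ groups. Send the query to these groups, and divide the queries of each group into chunks of at most $y/t_i^{1/d}$. This gives $O(t_i)$ subproblems with bounds $O(x/t_i)$ and $y/t_i^{1/d}$.

The remaining pairs form $t^{O(1)}$ bicliques on which the last test has constant sign. We refine these by the induction hypothesis, in $t^{O(1)}(xy)^\beta m^\eta$ time.

Since $(1+1/d)\beta=1$, each level of recursion multiplies the sum of $(xy)^\beta$ over the subproblems by $O(\log m)$. The depth is $O(1/\eta)$. Always partitioning the side with the larger bound keeps the ratio of the bounds at most $t^{O(1)}$. The total time is therefore $m^{2\beta+O(\eta)}$. ∎

Whether $w\in\Gamma(v)\setminus\Gamma(c)$ is determined by $O(1)$ tests between the pair $(v,c)$ and $w$, including comparisons of vertex indices. Pairs that contain $\top$ or $\bot$ need only some of these tests and are handled separately. We apply Lemma A.2 and keep the bicliques on which the relation holds. This proves Theorem 1.1. ∎

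## B Proof of Proposition 1.3

Take $n$ points and $n$ lines. After a shear, no line is vertical. From the denominators, compute a positive lower bound $\rho$ on every nonzero vertical distance between a point and a line. Perturb the slopes so that they become distinct, while each line moves by less than $\rho/4$ over the points. Number the lines by decreasing slope. After sorting, we can compute $x_0$ such that all points and all crossings have abscissa in $(-x_0,x_0)$.

Create the following segments.

- For each line $i$, take its part over $[-x_0,x_0+i]$. These *line segments* form a clique.
- Take a horizontal segment above all line segments and points, another one below them, and a vertical segment that joins the two to the left of $-x_0$. Take $2n+1$ copies of each of these three *frame* segments.
- For each point, take two vertical *probes*. They start at distance $\rho/2$ above and below the point, and run to the top and the bottom of the frame, respectively.
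- For each line $i$, take a vertical *tail* from its right endpoint to the top of the frame. It meets no other line segment.

Let $I_i$ be the number of points on the original line $i$, and let $I=\max_iI_i$. Line segment $i$ meets $n-I_i$ probes, one tail, and the $n-1$ other line segments. So its degree is $2n-I_i$, and $\kappa\le2n-I$.

Conversely, after deleting at most $2n$ segments, the surviving frame segments, probes and tails are connected. A cut must therefore separate them from the nonempty set $J$ of surviving line segments. It contains the other $n-|J|$ line segments, $|J|$ tails, and at least $n-I$ probes. Hence $\kappa=2n-I$, and an incidence exists if and only if $\kappa<2n$. ∎
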